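\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\env}{env}

\title[Minimal space-time boundaries via order intervals]{Minimal space-time boundaries for random walks \\ via order intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J50, 60G50. Secondary: 46A55, 47L55.}
\keywords{random walks, space-time boundary, minimal harmonic functions, Krein--Milman theorem, $C^*$-envelope}

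\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dor-On, Gekhtman and Prudnikov that the minimal space-time Martin boundary of a lazy finitely supported random walk is homeomorphic to the disjoint union of its minimal $\lambda$-Martin boundaries, $0\leq\lambda\leq\rho^{-1}$. The proof rests on one pointwise inequality and the Krein--Milman theorem. It needs no representing measures and no moment problem, and it handles $\lambda=0$ and $\lambda>0$ together. We also show that their computation of the $C^*$-envelope of the tensor algebra follows from an elementary convolution estimate, without Martin boundaries and without laziness.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

Martin boundary theory describes the positive harmonic functions of a Markov chain in terms of the minimal ones. When the chain is made to record its own time, harmonic functions become solutions of a discrete heat equation, and one expects the minimal solutions to be exactly those found by separating variables. Results in this direction go back to Lamperti and Snell \cite{LS63} and Molchanov \cite{Mol67}, and Lalley \cite{Lal91} determined the whole space-time boundary for nearest neighbor walks on free groups.

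Throughout, $\Gamma$ is a countable group and $\mu$ is a finitely supported probability measure on $\Gamma$ which is \emph{admissible}, meaning that $\supp\mu$ generates $\Gamma$ as a semigroup. We call $\mu$ \emph{lazy} if $\mu(e)>0$. Put
\[
P(x,y):=\mu(x^{-1}y),\qquad R^{-1}=\rho:=\limsup_{n\to\infty}P^n(e,e)^{1/n},
\]
and let $|x|$ be the least $n\geq 0$ with $P^n(e,x)>0$. The \emph{space-time chain} lives on $\ST:=\{(x,m): P^m(e,x)>0\}$ and moves from $(x,m)$ to $(y,m+1)$ with probability $P(x,y)$. Recently, Dor-On, Gekhtman and Prudnikov \cite{DGP26} expressed its minimal Martin boundary $\partial^m_{\ST}\Gamma$ through the minimal $\lambda$-Martin boundaries $\partial^m_{M,\lambda}\Gamma$ of the walk, including a boundary at $\lambda=0$ which they introduced. Our purpose is to give a simpler proof of their theorem. The definitions are recalled in Section \ref{s:preliminaries}.

\medskip
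\noindent\textbf{Theorem \ref{t:main}} (Dor-On--Gekhtman--Prudnikov)\textbf{.}
\textit{If $\mu$ is admissible, finitely supported and lazy, then there is a homeomorphism
\[
\partial^m_{\ST}\Gamma\cong\bigsqcup_{\lambda\in[0,R]}\partial^m_{M,\lambda}\Gamma,
\]
where the union carries the topology of convergence of $\lambda$ and pointwise convergence of the rescaled Martin kernels.}
\medskip

The theorem has two halves. The first says that a minimal space-time harmonic function is an eigenfunction of the time shift $\sigma$. This is immediate from the inequality $\mu(e)\sigma f\leq f$. Here we argue as in \cite{DGP26}, by a method familiar from the work of Choquet and Deny \cite{CD60} and of Doob, Snell and Williamson \cite{DSW60}.

The second half says that every point of $\partial^m_{M,\lambda}\Gamma$ stays minimal in space-time. In \cite{DGP26} the corresponding function is represented by a measure on $\partial^m_{\ST}\Gamma$, the image of this measure in $[0,R]$ is identified from its moments, and minimality is then applied on the resulting fiber. We use the same inequality a second time instead. If $\sigma f=\lambda f$ and $D:=\mu(e)(\sigma-\lambda)$, then every space-time harmonic $g$ with $0\leq g\leq f$ satisfies
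\[
|Dg|\leq\min(g,f-g).
\]
Hence $D$ vanishes at the extreme points of the order interval $[0,f]$, and so on all of it. This is Lemma \ref{l:interval}. What remains is a change of variables, given by one formula for all $\lambda\geq0$, in which continuity in both directions is visible.

The argument has other antecedents. For parabolic equations, the analogue of the theorem is the separation principle, which holds under a uniform Harnack inequality; see Kor\'anyi and Taylor \cite{KT85} and the discussion in \cite[Section 5]{Pin05}. For $\lambda>0$, a Doob transform turns the conclusion of Lemma \ref{l:interval} into a known fact, usually obtained by coupling or from the zero-two law \cite{Der76}: bounded space-time harmonic functions of a uniformly lazy chain do not depend on time. We use neither result. Our use of extreme points is modeled on the argument, usually attributed to Kakutani, that the identity is extreme in the unit ball of a Banach algebra (cf.\ \cite{BK55}).

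In \cite{DGP26}, Theorem \ref{t:main} serves to compute the $C^*$-envelope of the tensor algebra of a lazy walk, extending work of Dor-On and Markiewicz \cite{DM17} on finite stochastic matrices. We keep their idea of testing norms on the shift along a loop, but we obtain the required estimate directly from finitely many strict inequalities between values of $\mu$ and one of its convolution powers. This also removes the laziness assumption.

\medskip
\noindent\textbf{Theorem \ref{t:envelope}.}
\textit{If $\mu$ is admissible, finitely supported and not a point mass, then the tensor algebra of $(\Gamma,\mu)$ has the Toeplitz algebra of $(\Gamma,\mu)$ as its $C^*$-envelope.}
\medskip

\textbf{Organization.}
Section \ref{s:preliminaries} contains definitions and classical background. Theorem \ref{t:main} is proved in Section \ref{s:minimal}. Section \ref{s:envelope} proves Theorem \ref{t:envelope} and is independent of Section \ref{s:minimal}. No result of \cite{DGP26} is used in the proofs.

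\section{Preliminaries}
\label{s:preliminaries}

Spaces of functions carry the pointwise order and the topology of pointwise convergence, and $0^0=1$. We use two textbook facts about locally convex spaces \cite[Theorems 3.23 and 3.25]{Rud91}. By the Krein--Milman theorem, a compact convex set is the closed convex hull of its extreme points. By Milman's converse, if a compact set $A$ has compact closed convex hull, then all extreme points of that hull lie in $A$.

\subsection{Minimal harmonic functions and Martin boundaries}
Let $Q$ be a non-negative matrix on a countable set $\Omega$ with finitely many non-zero entries in each row. Fix $o\in\Omega$ and write $\C(Q):=\{h\geq0: Qh=h\}$. Let $\Min(Q)$ be the set of normalized \emph{minimal} harmonic functions, that is, of those $h\in\C(Q)$ with $h(o)=1$ such that every $g\in\C(Q)$ with $g\leq h$ is a multiple of $h$.

Suppose that $G:=\sum_{n\geq0}Q^n$ has finite entries and that $G(o,y)>0$ for all $y$. The \emph{Martin kernel} $K(x,y):=G(x,y)/G(o,y)$ is then bounded in $y$ for each $x$. The \emph{Martin compactification} $\Delta\Omega$ is the smallest compactification of the discrete set $\Omega$ to which every $K(x,\cdot)$ extends continuously. By construction, $\xi\mapsto K(\cdot,\xi)$ embeds the compact space $\partial\Omega:=\Delta\Omega\setminus\Omega$ in $\R^\Omega$. The \emph{minimal boundary} $\partial^m\Omega$ is the set of $\xi\in\partial\Omega$ with $K(\cdot,\xi)\in\Min(Q)$.

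The next fact is classical \cite{Dyn69}, \cite[Section 24]{Woe00}, and is taken as known in \cite{DGP26} as well. We recall a standard proof only to show that it requires no integral representation.

\begin{proposition}
\label{p:martin}
The map $\xi\mapsto K(\cdot,\xi)$ is a homeomorphism of $\partial^m\Omega$ onto $\Min(Q)$.
\end{proposition}

\begin{proof}
Only surjectivity is in question. Let $h\in\Min(Q)$, and for a finite set $F\ni o$ put $u:=\min(h,G(h\mathbf 1_F))$. Then $u=h$ on $F$, $Qu\leq u$ and $Q^nu\to0$. Hence $u=G(u-Qu)=\sum_yc_yK(\cdot,y)$ with $c_y\geq0$ and $\sum_yc_y=u(o)=1$. As $F$ is arbitrary, $h$ lies in the closed convex hull $B$ of $\{K(\cdot,\xi):\xi\in\Delta\Omega\}$, which is compact by Tychonoff's theorem. Every $v\in B$ satisfies $v\geq 0$, $v(o)=1$ and $Qv\leq v$. So if $h$ is the midpoint of two elements of $B$, both are harmonic, and both equal $h$ by minimality. By Milman's converse, $h=K(\cdot,\xi)$ for some $\xi\in\Delta\Omega$. Finally $\xi\notin\Omega$, since $K(\cdot,y)$ is not harmonic at $y$.
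\end{proof}

\subsection{The boundaries of a random walk}
The space $\partial^m_{\ST}\Gamma$ is the minimal boundary of the transition matrix $P_{\ST}$ of the space-time chain, with base point $(e,0)$. We denote its Martin kernel by $K_{\ST}$.

If $P(x,y)>0$, then $|y|\leq|x|+1$. For $\lambda\geq0$ we may therefore define
\[
Q_\lambda(x,y):=\lambda^{|x|+1-|y|}P(x,y),
\]
understood to be $0$ when $P(x,y)=0$. Thus $Q_0$ keeps only those steps of the walk which increase $|\cdot|$. With base point $e$, the kernel $K(\cdot,\cdot\,|\,\lambda)$ and the space $\partial^m_{M,\lambda}\Gamma$ are the Martin kernel and minimal boundary of $\lambda P$ when $0<\lambda\leq R$, and those of $Q_0$ when $\lambda=0$. Following \cite{DGP26}, set
\[
\widetilde K(x,\xi\,|\,\lambda):=\lambda^{|x|}K(x,\xi\,|\,\lambda)\quad(\lambda>0),\qquad \widetilde K(x,\xi\,|\,0):=K(x,\xi\,|\,0),
\]
and give $\bigsqcup_{\lambda\in[0,R]}\partial^m_{M,\lambda}\Gamma$ the topology induced by the map
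\begin{equation}
\label{e:topology}
(\lambda,\xi)\longmapsto\big(\lambda,\widetilde K(\cdot,\xi\,|\,\lambda)\big)\in[0,R]\times\R^\Gamma.
\end{equation}

Proposition \ref{p:martin} applies to $P_{\ST}$ and $Q_0$, since their paths reach every state from the base point and never return to a state. It also applies to $\lambda P$, unless $\lambda=R$ and $\sum_nR^nP^n(e,e)=\infty$. In that recurrent case one defines $K(x,y\,|\,R):=\lim_{\lambda\uparrow R}K(x,y\,|\,\lambda)$. There is then exactly one $h\geq0$ with $h(e)=1$ and $RPh\leq h$, and it satisfies $RPh=h$ \cite[Chapter 6]{Sen81}. So all the kernels $K(\cdot,y\,|\,R)$ equal $h$, the boundary is a single point with kernel $h$, and the conclusion of Proposition \ref{p:martin} still holds.\footnote{For finite $\Gamma$ we take this one-point boundary at $\lambda=R=1$ as the definition. The theorem needs this convention, because $\partial^m_{\ST}\Gamma$ is then a point while $\Delta\Gamma\setminus\Gamma$ is empty.}

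For $\lambda>0$, the matrix $Q_\lambda$ is the conjugate of $\lambda P$ by the diagonal matrix $(\lambda^{|x|})$, so multiplication by $\lambda^{|x|}$ carries $\Min(\lambda P)$ onto $\Min(Q_\lambda)$. Thus $K_{\ST}$ and \eqref{e:topology} give homeomorphisms
\begin{equation}
\label{e:dictionary}
\begin{split}
\partial^m_{\ST}\Gamma&\cong\Min(P_{\ST}),\\
\bigsqcup_{\lambda\in[0,R]}\partial^m_{M,\lambda}\Gamma&\cong\mathcal M:=\{(\lambda,u):\lambda\in[0,R],\ u\in\Min(Q_\lambda)\}.
\end{split}
\end{equation}

\subsection{Tensor and Toeplitz algebras}
This subsection is needed only in Section \ref{s:envelope}. For $z\in\Gamma$, let $\mathcal H_z$ be the Hilbert space with orthonormal basis $\{e^{(m)}_{y,z}: m\geq0,\ P^m(y,z)>0\}$. For $n\geq0$ and $P^n(x,y)>0$, define a contraction on $\bigoplus_z\mathcal H_z$ by
\[
S^{(n)}_{x,y}e^{(m)}_{y',z}:=\delta_{y,y'}\sqrt{\frac{P^n(x,y)P^m(y,z)}{P^{n+m}(x,z)}}\;e^{(n+m)}_{x,z}.
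\]
These operators generate the \emph{tensor algebra} $\T^+(\Gamma,\mu)$ as a norm-closed algebra, and the \emph{Toeplitz algebra} $\T(\Gamma,\mu)$ as a $C^*$-algebra. Each $\mathcal H_z$ reduces $\T(\Gamma,\mu)$. The universal property of the $C^*$-envelope (see \cite{Ham79} and \cite[Section 4.3]{BL04}) provides a surjective $*$-homomorphism
\begin{equation}
\label{e:pi}
\pi\colon\T(\Gamma,\mu)\to C^*_{\env}(\T^+(\Gamma,\mu))
\end{equation}
which is completely isometric on $\T^+(\Gamma,\mu)$.

\section{The minimal space-time boundary}
\label{s:minimal}

In this section $p:=\mu(e)>0$, so that $\ST=\{(x,m):m\geq|x|\}$. The cone $\C:=\C(P_{\ST})$ consists of the non-negative solutions on $\ST$ of
\begin{equation}
\label{e:harmonic}
g(x,m)=\sum_{y}P(x,y)\,g(y,m+1).
\end{equation}
The time shift $(\sigma g)(x,m):=g(x,m+1)$ takes solutions to solutions. Keeping only the term $y=x$ in \eqref{e:harmonic}, we get
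\begin{equation}
\label{e:lazy}
0\leq p\,\sigma g\leq g\qquad(g\in\C).
\end{equation}
For $\lambda\geq0$ put $\C_\lambda:=\{f\in\C:\sigma f=\lambda f\}$. The following lemma is the key step.

\begin{lemma}
\label{l:interval}
If $f\in\C_\lambda$, $g\in\C$ and $g\leq f$, then $g\in\C_\lambda$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$, so that $p\lambda\leq1$ by \eqref{e:lazy}. Let $D:=p(\sigma-\lambda)$, a continuous linear operator on $\R^{\ST}$ with $Df=0$. For any $g\in\C$, both $p\,\sigma g$ and $p\lambda g$ lie between $0$ and $g$, and hence $|Dg|\leq g$.

The set $I:=\{g\in\C:g\leq f\}$ is convex, and it is compact because it is closed and pointwise bounded. For $g\in I$, the last estimate applied to $g$ and to $f-g$ gives
\[
|Dg|\leq\min(g,f-g).
\]
Since $Dg$ solves \eqref{e:harmonic}, this says that $g+Dg$ and $g-Dg$ both belong to $I$. Therefore $Dg=0$ whenever $g$ is an extreme point of $I$. By the Krein--Milman theorem, $D$ vanishes on $I$.
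\end{proof}

\begin{theorem}
\label{t:main}
Let $\mu$ be an admissible, finitely supported, lazy probability measure on a countable group $\Gamma$. Then the formula
\[
K_{\ST}((x,m),\eta)=\lambda^{m-|x|}\widetilde K(x,\xi\,|\,\lambda),\qquad (x,m)\in\ST,
\]
defines a homeomorphism $(\lambda,\xi)\mapsto\eta$ from $\bigsqcup_{\lambda\in[0,R]}\partial^m_{M,\lambda}\Gamma$ onto $\partial^m_{\ST}\Gamma$.
\end{theorem}

\begin{proof}
For $\lambda\geq0$ and $u\colon\Gamma\to\R$, put
\[
f_{\lambda,u}(x,m):=\lambda^{m-|x|}u(x).
\]
By \eqref{e:dictionary}, we must show that $(\lambda,u)\mapsto f_{\lambda,u}$ is a homeomorphism from $\mathcal M$ onto $\Min(P_{\ST})$.

The functions $f_{\lambda,u}$ are exactly the solutions of $\sigma f=\lambda f$, and
\[
\sum_yP(x,y)f_{\lambda,u}(y,m+1)=\lambda^{m-|x|}(Q_\lambda u)(x).
\]
Hence $u\mapsto f_{\lambda,u}$ is a linear order isomorphism from $\C(Q_\lambda)$ onto $\C_\lambda$, with $f_{\lambda,u}(e,0)=u(e)$. By Lemma \ref{l:interval}, a function in $\C_\lambda$ has the same minorants in $\C$ as in $\C_\lambda$. Therefore
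\[
u\in\Min(Q_\lambda)\iff f_{\lambda,u}\in\Min(P_{\ST}).
\]

Every $f\in\Min(P_{\ST})$ arises in this way. Indeed, \eqref{e:lazy} and minimality give $\sigma f=\lambda f$ for some $\lambda\geq0$. Iterating \eqref{e:harmonic} yields $1=f(e,0)\geq P^n(e,e)\lambda^n$ for all $n$, so $\lambda\leq R$.

Thus our map sends $\mathcal M$ onto $\Min(P_{\ST})$. It is continuous because each $f_{\lambda,u}(x,m)$ is a polynomial in $\lambda$ and $u(x)$. It has a continuous inverse, given by $\lambda=f(e,1)$ and $u(x)=f(x,|x|)$.
\end{proof}

\begin{remark}
The kernel in Theorem \ref{t:main} equals $\lambda^mK(x,\xi\,|\,\lambda)$ for $\lambda>0$ and $\mathbf 1_{m=|x|}K(x,\xi\,|\,0)$ for $\lambda=0$, so the identification is the one found in \cite{DGP26}. Also, for $(\lambda,u)\in\mathcal M$ the equation $Q_\lambda u=u$ at $e$ reads $p\lambda+\sum_{y\neq e}\mu(y)u(y)=1$. Hence $\lambda$ depends continuously on $u$, and the rescaled kernels alone already induce the topology \eqref{e:topology}.
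\end{remark}

\section{The $C^*$-envelope of the tensor algebra}
\label{s:envelope}

We no longer assume that $\mu$ is lazy. The next estimate takes the place of the boundary theory used in \cite[Section 7]{DGP26}.

\begin{lemma}
\label{l:gap}
If $\mu$ is not a point mass, then there are $n\geq1$ and $0<c<1$ such that $\mu^{*n}(e)>0$ and
\[
\mu^{*n}(e)\,\mu^{*m}\leq c\,\mu^{*(n+m)}\qquad\text{for all }m\geq1.
\]
\end{lemma}

\begin{proof}
Let $F:=\supp\mu$. For each $a\in F$, admissibility gives $\ell_a\geq1$ with $\mu^{*(\ell_a-1)}(a^{-1})>0$. Then $\mu^{*\ell_a}(sa^{-1})>0$ for all $s\in F$, and in particular $\mu^{*\ell_a}(e)>0$. So if $n\geq 1$ is a common multiple of the $\ell_a$, we have $\mu^{*n}(sa^{-1})>0$ for all $s,a\in F$.

Given $s\in F$, choose $a\in F\setminus\{s\}$. Then
\[
\mu^{*(n+1)}(s)\geq\mu^{*n}(e)\mu(s)+\mu^{*n}(sa^{-1})\mu(a)>\mu^{*n}(e)\mu(s).
\]
Since $F$ is finite, there is $0<c<1$ with $\mu^{*n}(e)\,\mu\leq c\,\mu^{*(n+1)}$. Now convolve both sides with $\mu^{*(m-1)}$.
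\end{proof}

\begin{theorem}
\label{t:envelope}
Let $\mu$ be an admissible, finitely supported probability measure on a countable group $\Gamma$, and suppose that $\mu$ is not a point mass. Then $C^*_{\env}(\T^+(\Gamma,\mu))\cong\T(\Gamma,\mu)$.
\end{theorem}

\begin{proof}
We show that the map $\pi$ in \eqref{e:pi} is injective. Take $n$ and $c$ from Lemma \ref{l:gap} and fix $z\in\Gamma$. Let $V:=S^{(n)}_{z,z}$, and let $q_z$ be the rank one projection onto $e^{(0)}_{z,z}$. The operator $V^*V$ is diagonal, with
\[
V^*Ve^{(m)}_{y,w}=\delta_{y,z}\,\frac{P^n(z,z)P^m(z,w)}{P^{n+m}(z,w)}\,e^{(m)}_{y,w},
\]
where the right side is $0$ for $y\neq z$. The eigenvalue at $e^{(0)}_{z,z}$ is $1$, and all the others are at most $c$ by Lemma \ref{l:gap}. Hence $(V^*V)^k\to q_z$ in norm, so $q_z\in\T(\Gamma,\mu)$, and
\[
\|\pi(V-Vq_z)\|\leq\|V-Vq_z\|\leq\sqrt c<1=\|V\|=\|\pi(V)\|.
\]
It follows that $\pi(q_z)\neq0$.

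Now let $A\in\ker\pi$, and let $e^{(m)}_{x,z}$ and $e^{(k)}_{y,z}$ be basis vectors of $\mathcal H_z$. Since $S^{(m)}_{x,z}e^{(0)}_{z,z}=e^{(m)}_{x,z}$, we have
\[
\big\langle Ae^{(m)}_{x,z},e^{(k)}_{y,z}\big\rangle\,q_z=q_z\big(S^{(k)}_{y,z}\big)^*A\,S^{(m)}_{x,z}\,q_z\in\ker\pi,
\]
so this matrix coefficient is zero. As every $\mathcal H_z$ reduces $A$, we conclude that $A=0$.
\end{proof}

\begin{remark}
A lazy admissible measure is a point mass only when $\Gamma=\{e\}$. This case must be excluded: the tensor algebra is then the disk algebra, whose $C^*$-envelope is $C(\mathbb T)$.
\end{remark}

\end{document}
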